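\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\Di{{\mathcal D}^{2}}
\newcommand\Be{{\mathfrak B}^{2}}
\newcommand\eps{\varepsilon}
\let\phi=\varphi

\title{\bf Termwise comparison of singular numbers of composition operators on Hardy, Bergman and Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} For every symbol fixing the origin, the $n$th approximation number of the composition operator on the Bergman space is at most an absolute constant times its $n$th approximation number on the Hardy space, and likewise for the Hardy and Dirichlet spaces. More generally, this comparison holds between the weighted Dirichlet spaces $\Di_\beta$ and $\Di_\alpha$ for all $\alpha\in[0,\beta)$ if and only if $\beta\ge1$. We also estimate from both sides the distribution of the approximation numbers on the Hardy and weighted Bergman spaces.
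\medskip

\noindent{\bf MSC 2010} primary: 47B33; secondary: 47B06; 30H10; 30H20; 31A05
\smallskip

\noindent{\bf Key-words} approximation numbers; Bernstein inequality; composition operator; Nevanlinna counting function; weighted Bergman space; weighted Dirichlet space

\section{Introduction}

A \emph{symbol} is a non-constant analytic self-map $\phi$ of the unit disk $\D$. The operator $C_\phi f=f\circ\phi$ tends to become more compact as one passes from the Dirichlet space $\Di$ to the Hardy space $H^2$, and then to the Bergman space $\Be$. Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza (\cite[Theorems~3.1 and~3.12]{LLQR}) expressed this through approximation numbers: if $\phi(0)=0$, then
\begin{equation}\label{products}
\prod_{j=1}^n a_j^{\Be}(C_\phi)\le\prod_{j=1}^n a_j^{H^2}(C_\phi)\le\prod_{j=1}^n a_j^{\Di}(C_\phi).
\end{equation}
Their proof extends a theorem of Kacnel'son \cite{Kac} on triangular matrices, which Chalendar and Partington \cite{CP} had applied to composition operators.

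For a single term, \eqref{products} gives bounds such as $a_{2n}^{\Be}\le(a_n^{H^2})^{1/2}$, which lose both in the index and in the exponent. More is known for Schatten classes (\cite{LZ}, \cite[Theorem~4.6]{LLQR}, and recently \cite{CDS} for general weights). El-Fallah and El Ibbaoui \cite{EE} characterized the estimates $a_n={\rm O}(1/\rho(n))$ when $\rho$ is regular and grows at most polynomially. To our knowledge, no inequality between the $n$th terms themselves was known for general symbols.

The purpose of this paper is to remove the products from \eqref{products}. We show in Section~\ref{comparison} that, with absolute constants,
\[
a_n^{\Be}(C_\phi)\lesssim a_n^{H^2}(C_\phi)\lesssim a_n^{\Di}(C_\phi),
\]
and that $a_n^{\Di_\beta}(C_\phi)\lesssim a_n^{\Di_\alpha}(C_\phi)$ whenever $0\le\alpha<\beta$ and $\beta\ge1$. The proof rests on the subharmonicity of the Nevanlinna counting function. Triangularity cannot suffice: we see in Section~\ref{example} that the inequality fails for $\alpha<\beta<(1+\alpha)/2$. In particular, the threshold $\beta=1$ is exact.

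In Section~\ref{gain}, the same tools give the number of approximation numbers above a given level, up to constants, whatever their rate of decay. It follows that $a_{Kn}^{\Be}(C_\phi)\lesssim[a_n^{H^2}(C_\phi)]^2$ for an absolute integer $K$.

\section{Notation and background}

\subsection{Spaces and hyperbolic geometry}

Integrals with no measure indicated are taken against $dA=dx\,dy/\pi$, and $m$ is the normalized Lebesgue measure on $\T$. We put $\delta(w)=1-|w|^2$ and $L(w)=\log(1/|w|)$. For $\gamma>-1$, the weighted Bergman space $\Be_\gamma$ consists of the analytic $F=\sum c_kw^k$ with
\[
\|F\|_\gamma^2:=\int_\D|F|^2\delta^\gamma\approx\int_\D|F|^2L^\gamma\approx\sum_{k\ge0}(k+1)^{-\gamma-1}|c_k|^2<\infty.
\]
The space $\Di_\gamma$ has squared norm $|f(0)|^2+(\gamma+1)\|f'\|_\gamma^2$. Up to equivalent norms, $\Di_0=\Di$, $\Di_1=H^2$ and $\Di_{\gamma+2}=\Be_\gamma$. Unless otherwise stated, constants depend only on the parameters of the spaces.

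Let $D(x,t)$ be the Euclidean disk, $\phi_a(z)=(z+a)/(1+\bar az)$, and $\Delta(a,t)=\phi_a(D(0,t))$, a disk of hyperbolic radius $\log\frac{1+t}{1-t}$. The measure $d\lambda=dA/\delta^2$ and the kernels
\[
P(a,w)=\frac{\delta(a)\delta(w)}{|1-\bar aw|^2},\qquad G(a,w)=\log\Big|\frac{1-\bar aw}{w-a}\Big|^2=-\log(1-P)\ge P
\]
are M\"obius invariant. The function $\log P(a,\cdot)$ is $1$-Lipschitz for the hyperbolic distance, $\int P(a,\cdot)^2d\lambda=1$, and $\lambda\{P(a,\cdot)\ge t\}\le1/t$.

The \emph{boxes} of generation $n\ge1$ are the sets
\[
\{1-2^{1-n}\le|w|<1-2^{-n},\ \ 2\pi j2^{-n}\le\arg w<2\pi(j+1)2^{-n}\},\qquad 0\le j<2^n.
\]
Their hyperbolic diameters are bounded. We write $a_Q$ for the center of the box $Q$.

\subsection{Counting functions and approximation numbers}

Assume $\phi(0)=0$. For $\gamma\ge0$, let $N_\gamma(w)=\sum_{\phi(z)=w}L(z)^\gamma$, with multiplicities, and
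\[
b_n(\gamma)^2=\sup_{X\subseteq\Be_\gamma,\ \dim X=n}\ \ \inf_{F\in X,\ \|F\|_\gamma=1}\int|F|^2N_\gamma.
\]
On $\Di_\gamma$ we have $C_\phi=1\oplus T$, where $T$ is the restriction to the functions vanishing at $0$. When $C_\phi$ is bounded, a change of variable and the min-max principle give
\begin{equation}\label{ab}
a_n(T)\approx b_n(\gamma),\qquad a_n(C_\phi)=\max\{a_n(T),\min(1,a_{n-1}(T))\},
\end{equation}
with $a_0=\infty$. When it is unbounded, we set $a_n(C_\phi)=\infty$.

Call $\phi$ \emph{regular} if it is analytic near $\overline\D$ and $\|\phi\|_\infty<1$. The symbols $\phi(\rho z)$ are regular, and their $N_\gamma$ and $b_n(\gamma)$ increase to those of $\phi$ as $\rho\uparrow1$.

Let $\mathcal U$ be the class of continuous subharmonic functions $u\ge0$ on $\C\setminus\{0\}$ which vanish off a compact subset of $\D$, tend to $\infty$ at $0$, and satisfy $u\le L$ in $\D$. We put $u(0)=\infty$ and $u^0={\bf 1}_{\{u>0\}}$. If $\phi$ is regular and $\beta\ge1$, then
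\begin{equation}\label{u}
u:=N_\beta^{1/\beta}\in\mathcal U,\qquad u^\alpha\le N_\alpha\quad(0\le\alpha\le\beta).
\end{equation}
Indeed, $u$ is the $\ell_\beta$-norm of the vector $(\log^+1/|z_i(w)|)_i$, where the $z_i(w)$ are the preimages of $w$. So it is continuous off $0$, and subharmonic off $0$ and the critical values, which are removable. Moreover $u\le N_1\le L$ by Littlewood's inequality (\cite[Chapter~10]{Sh}).

For $u\in\mathcal U$, put $S(\rho)=\max_{|w|=\rho}u$. By the maximum principle, $S(\rho)$ is non-increasing, $S(\rho)+\log\rho$ is non-decreasing, and each set $\{u\ge\tau\}$, $\tau>0$, is a continuum containing $0$.

\subsection{Potential theory}

We use four known facts.
\begin{itemize}
\item[(F1)] (Caccioppoli) If $v\ge0$ is continuous and subharmonic in an open set, and $\zeta\in W^{1,2}$ is real, continuous and compactly supported there, then $\int|\nabla(\zeta v)|^2\le\int v^2|\nabla\zeta|^2$.

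\item[(F2)] (Loewner, see \cite[Chapters~7--8]{He}) Let two continua of diameter $\ge cR$ lie in a disk of radius $2R$. If a continuous $\zeta\in W^{1,2}(\C)$ is $\ge1$ on one and $0$ on the other, then $\int|\nabla\zeta|^2\ge c'(c)>0$.

\item[(F3)] (Beurling, see \cite[Section~III.9]{GM}) If a compact $K\subset D(0,4)$ meets every circle $|w|=t$, $t\le\rho$, then the harmonic measure of $\partial D(0,4)$ at $w$ in $D(0,4)\setminus K$ is at most that at $-|w|$ in $D(0,4)\setminus[0,\rho]$.

\item[(F4)] (Caffarelli, Jerison and Kenig \cite[Theorem~1.3]{CJK}, extending \cite{ACF}) If $v_1,v_2\ge0$ are continuous in $\D$, $v_1v_2=0$, $\Delta v_i\ge-1$, and $I_i(t)=\int_{D(0,t)}|\nabla v_i|^2$, then $t^{-4}I_1(t)I_2(t)\lesssim(1+I_1(1)+I_2(1))^2$ for $0<t\le1$.
\end{itemize}

We need the following consequence of (F4). Let $v_1,v_2$ be continuous in $D(x,d)$, with $v_1v_2=0$, $0\le v_i\le A_i$ and $\Delta v_i\ge-A_i/d^2$. Suppose that near $x$ they are supported on opposite sides of a smooth curve through $x$, and are $C^1$ up to it. Then their one-sided gradients satisfy
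\begin{equation}\label{two}
|\nabla v_1(x)|\,|\nabla v_2(x)|\lesssim A_1A_2/d^2.
\end{equation}
To see this, note that $\int_{D(x,d/2)}|\nabla v_i|^2\lesssim A_i^2$ by the usual energy estimate, rescale, and let $t\to0$ in (F4).

The next lemma is a form of Cartan's minimum modulus estimate.

\begin{lemma}\label{cartan}
Let $v\ge0$ be superharmonic in $\D$, $w\in\D$, and $D(x_0,2\rho)\subseteq D(0,1/2)$. For at least half, in measure, of the radii $t\in[\rho,2\rho]$, we have
\[
\sup_{|x-x_0|=t}v(x)\lesssim\frac{\log(1/\rho)}{1-|w|}\,v(w).
\]
\end{lemma}

\begin{proof}
It suffices to bound the mean in $t$ of the left side. By the Riesz decomposition and Harnack's inequality, we may take $v=G(a,\cdot)$. Then $v(w)\ge\delta(a)\delta(w)/4$, while $v(x)\lesssim\delta(a)\log(4/|x-a|)$ for $|x|\le1/2$. Finally $|x-a|\ge\big|t-|a-x_0|\big|$ on the circle, and we integrate in $t$.
\end{proof}

\begin{lemma}\label{origin}
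If $u\in\mathcal U$, $0\le\alpha\le\beta$ and $g$ is analytic in $\D$, then
$\int_{D(0,1/5)}|g|^2u^\beta\lesssim\int_{D(0,1/5)}|g|^2u^\alpha$.
\end{lemma}

\begin{proof}
Let $C_0$ be a large absolute constant and $S(\rho)=C_0$, so that $\rho\le e^{-C_0}$ and $u\le C_0+\log^+(\rho/|x|)$. Only $D(0,\rho)$ needs attention. The function $C_0+\log(8\rho/|x|)-u$ is non-negative and superharmonic in $D(0,8\rho)$, and equals $\log8$ at a point of modulus $\rho$. By Lemma~\ref{cartan}, $u\ge1$ on half of the circles $|x|=t$, $2\rho\le t\le4\rho$. Hence
\[
\int_{D(0,\rho)}|g|^2u^\beta\lesssim\rho^2\sup_{D(0,\rho)}|g|^2\lesssim\int_{D(0,4\rho)}|g|^2u^\alpha.\qedhere
\]
\end{proof}

\section{Termwise comparison of approximation numbers}\label{comparison}

\subsection{Main result}

\begin{theorem}\label{main}
Let $0\le\alpha<\beta$ and $\beta\ge1$. There is $C=C(\alpha,\beta)$ such that, for every symbol $\phi$ with $\phi(0)=0$ and every $n\ge1$,
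\begin{equation}\label{termwise}
a_n^{\Di_\beta}(C_\phi)\le C\,a_n^{\Di_\alpha}(C_\phi).
\end{equation}
In particular, $a_n^{\Be}(C_\phi)\le C\,a_n^{H^2}(C_\phi)\le C^2a_n^{\Di}(C_\phi)$ with $C$ absolute.
\end{theorem}

\noindent{\bf Remark.} Composing with an automorphism gives \eqref{termwise} for every symbol, with $C$ depending also on $|\phi(0)|$. This dependence is needed, since the norm of $C_{\phi_a}$ is $\frac{1+|a|}{1-|a|}$ on $\Be$ and the square root of this on $H^2$. For $\phi(z)=cz$, we have $a_n=|c|^{n-1}$ on all the spaces, so no factor tending to $0$ can be inserted. Our constant is large, so \eqref{termwise} does not formally contain \eqref{products}.
\medskip

Put $\theta=\beta-\alpha$. By transitivity, passing through the parameter $1$ if $\alpha<1$, it suffices to treat two cases:
\[
\text{(I)}\quad\alpha>0,\ \ \beta\ge1,\ \ 0<\theta<1;\qquad\qquad\text{(II)}\quad\alpha=0,\ \ \beta=\theta=1.
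\]
For a polynomial $g$, we write $h(w)=wg(w)$ and define
\[
T_\theta g(w)=\int_0^1(1-t)^{-\theta}h'(tw)\,dt\quad(\theta<1),\qquad T_1g=h'.
\]
This Riemann--Liouville operator multiplies $w^k$ by a number $\approx(k+1)^\theta$. So it is a bijection of the polynomials, and
\begin{equation}\label{norms}
\|T_\theta g\|_\beta\approx\|h'\|_{\beta+2-2\theta}\approx
\begin{cases}\|g\|_{\beta-2\theta}&\text{in case (I)},\\ \|g\|_{H^2}&\text{in case (II)}.\end{cases}
\end{equation}
We shall transport subspaces from $\Be_\beta$ to $\Be_\alpha$ by the map $T_\theta g\mapsto yg$, where $y\in H^\infty$ is adapted to $\phi$ and to the level under consideration.

\subsection{A Bernstein inequality}

From now on $r=1/200$. The important feature of the next estimates is that the parameter $M$, which acts as a degree, appears only to the first power.

\begin{proposition}\label{bern}
Let $u\in\mathcal U$, $\alpha\ge0$, $M\ge1$, and let $h$ be analytic in $\D$.

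{\rm a)} If $|a|\ge1/22$, then
\[
\int_{\Delta(a,r)}|h'|^2u^{\alpha+1}\lesssim\frac M{\delta(a)}\int_{\Delta(a,2r)}|h|^2u^\alpha+e^{-M}\sup_{\Delta(a,4r)}u^{\alpha+1}\int_{\Delta(a,4r)}|h'|^2.
\]

{\rm b)} With $\eps_M=\int_0^{1/10}S(\rho)^{\alpha+1}\,d[(5\rho)^{2M}]$, we have
\[
\int_{D(0,1/20)}|h'|^2u^{\alpha+1}\lesssim M\int_{D(0,1/10)}|h/w|^2u^\alpha+\eps_M\int_{D(0,1/5)}|h'|^2.
\]
\end{proposition}

\begin{proof}
It suffices to treat $\alpha=0$: for $\alpha>0$, apply that case to $(u-\tau)^+$ and integrate against $\tau^{\alpha-1}d\tau$. We may also assume $u$ smooth off $0$. Indeed, smooth averages of $(u(\zeta w)-\eps)^+$ over $\zeta$ close to $1$, $|\zeta|\ge1$, belong to $\mathcal U$, vanish where $u$ does, do not increase $S$, and approximate $u$ locally uniformly.

Change variables by $w\mapsto\phi_a(rw)$ in a) and by $w\mapsto w/20$ in b), keeping the names $u,h,S$. The three disks become $D_k=D(0,k)$, $k=1,2,4$. In a), we divide $u$ by $\sup_{D_4}u$, which is $\lesssim\delta(a)$. In b), we have $u\le\log(20/|w|)$.

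Let $\chi$ be radial and non-increasing, smooth and positive in $D_2$, equal to $1$ on $D_1$, to $(2-|w|)^2$ near $\partial D_2$, and to $0$ off $D_2$. Put $v=\chi u$. Almost every $t>0$ is a regular value of $v$. For such a $t$, with $K_t=\{v\ge t\}$ non-empty, let $\rho_t=\max_{K_t}|w|$. Put $l_t=1$ in a) and $l_t=\log(4/\rho_t)$ in b). Let $\omega_t$ be continuous on $\overline{D_4}$, harmonic in $D_4\setminus K_t$, equal to $0$ on $K_t$ and to $l_t$ on $\partial D_4$.

The function $|h|^2e^{-2M\omega_t}$ is subharmonic in $D_4\setminus K_t$. So its flux out of $K_t$ is at most its flux out of $D_4$. Since $\omega_t$ has non-negative radial derivative on $\partial D_4$, Green's formula gives
\begin{equation}\label{flux}
\int_{K_t}|h'|^2\le\frac M{2\pi}\int_{\partial K_t}|h|^2|\nabla\omega_t|\,ds+e^{-2Ml_t}\int_{D_4}|h'|^2.
\end{equation}
We claim that, for $x\in\partial K_t$,
\begin{equation}\label{grad}
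|\nabla v(x)|\,|\nabla\omega_t(x)|\lesssim1\ \text{ in a)},\qquad|\nabla v(x)|\,|\nabla\omega_t(x)|\lesssim|x|^{-2}\ \text{ in b)}.
\end{equation}

In a), or in b) with $|x|\ge1/2$, take $d=(2-|x|)/8$. On $D(x,d)$, the functions $u$ and $\omega_t$ are $\lesssim1$, $\chi\approx d^2$ and $|\Delta(1/\chi)|\lesssim d^{-4}$. Also $t=v(x)\lesssim d^2$. Thus $v_1=(u-t/\chi)^+$ satisfies $\Delta v_1\gtrsim-d^{-2}$, and $\nabla v_1(x)=\nabla v(x)/\chi(x)$. Now \eqref{two}, with $v_2=\omega_t$, gives \eqref{grad}.

In b) with $|x|<1/2$, take $d=|x|/2$ and $v_1=(u-t)^+$, which is subharmonic in $D(x,d)$. There we have $v_1\le\log(40\rho_t/|x|)$. This follows from $u\le\log(20/|w|)$ if $\rho_t>1$, and from $S(\rho_t)=t$ if $\rho_t\le1$. The set $K_t$ meets every circle $|w|=\rho\le\rho_t$, because $\chi S$ is non-increasing. The Green function of $\C\setminus[0,\rho_t]$ with pole at infinity is $\ge l_t$ on $\partial D_4$, and is $\le2\sqrt{|w|/\rho_t}$ at $-|w|$. By (F3), $\omega_t\le3\sqrt{|x|/\rho_t}$ on $D(x,d)$. As $|x|\le\rho_t$, the product of the two bounds is $\lesssim1$, and \eqref{two} again gives \eqref{grad}.

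Insert \eqref{grad} in \eqref{flux} and integrate in $t$. The left side becomes $\int|h'|^2v$. By the coarea formula, the boundary term contributes $\lesssim M\int_{\{v>0\}}|h|^2$ in a), and $\lesssim M\int_{\{v>0\}}|h/w|^2$ in b). For the last term, $t\le1$ in a), and in b)
\[
\int_0^\infty(\rho_t/4)^{2M}dt\le\int_0^2S(\rho)\,d[(\rho/4)^{2M}].
\]
Returning to the original variables finishes the proof.
\end{proof}

\subsection{Fractional derivatives}

Put $d(w)=\min(|w|,1-|w|)\approx|w|\delta(w)$ and $c_0=10^{-3}$. For $X\subseteq\D\setminus\{0\}$, let $X^+=\bigcup_{w\in X}D(w,c_0d(w))$.

\begin{proposition}\label{frac}
In case {\rm(I)}, let $u\in\mathcal U$, let $X_j$ be disjoint Borel subsets of $\D\setminus\{0\}$, and let $M_j\ge1$. For every polynomial $g$,
\[
\sum_j\int_{X_j}|T_\theta g|^2u^\beta\lesssim\int_\D\frac{|g|^2u^\beta}{\delta^{2\theta}}+\sum_j\int_{X_j^+}\Big(\frac{M_j}\delta\Big)^\theta\Big(|g|^2u^\alpha+\frac\delta{M_j}|h'|^2u^{\alpha+1}\Big).
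\]
\end{proposition}

The path of integration defining $T_\theta g(w)$ can be deformed. We follow it from $w$ to $0$ through a chain of points at which $u$ increases, in the spirit of Domar \cite{Do}.

\begin{proof}
{\sl Step 1: an auxiliary function.} Fix $w\ne0$ with $u(w)>0$, and $0<\ell\le c_0d(w)/10$. Put $k(t)=\min(t^{-2\theta},t^{-2-\theta})$, so that $\int_\C k(|x|)<\infty$, and
\begin{align*}
e_1(x)&=\ell^{-2-2\theta}k(|x-w|/\ell)\,\big(|h(x)|^2+\ell^2|h'(x)|^2\big)\,{\bf 1}_{\{|x-w|<c_0d(w)\}},\\
e_2(x)&=|h(x)|^2\,(|x-w|+d(w))^{-2-2\theta}.
\end{align*}
Let $\chi$ be smooth, equal to $0$ on $D(w,\ell)$ and to $1$ off $D(w,2\ell)$, with $|\nabla\chi|\lesssim1/\ell$. Set
\[
H(x)=\Big|\int_x^w(w-\xi)^{-\theta}h'(\xi)\,d\xi+\chi(x)(w-x)^{-\theta}h(x)\Big|,
\]
integrating along the segment and using the same branch in both terms. The modulus does not depend on the branch. So $H$ is continuous, $H(w)=0$, and $H(0)=|w|^{1-\theta}|T_\theta g(w)|$. Differentiating locally, we get $|\nabla H|\lesssim q_0+q_1$, where
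\[
q_0=|h|\,(|x-w|+\ell)^{-1-\theta},\qquad q_1=|h'|\,|x-w|^{-\theta}\,{\bf 1}_{\{|x-w|\le2\ell\}}.
\]
Note that $q_0^2+q_1^2\lesssim e_1+e_2$.
\smallskip

{\sl Step 2: one link of the chain.} Let $\eta\le1/2$ and $C_1>2$ be absolute constants, chosen below. Let $x_0\ne0$ and $\tau=u(x_0)>0$. Let $Y=Y(x_0)$ be the union of $\{u\ge(1+\eta)\tau\}$ and of the component of $0$ in $\{u\ge\tau,\ |x|\le|x_0|/2\}$. Since $\{u\ge\tau\}$ joins $0$ to $x_0$, $Y$ is a continuum of diameter $\ge|x_0|/2$. Put
\[
Z=Z(x_0)=\Big\{\frac\tau2\le u\le2\tau,\ \ \frac1{C_1}\le\frac{|x|}{|x_0|}\le C_1\Big\},\qquad\mathcal E(x_0)^2=\int_Z(e_1+e_2).
\]
We claim that, with $\mathcal E=\mathcal E(x_0)$,
\begin{equation}\label{link}
\min_YH\le H(x_0)+C\,\mathcal E.
\end{equation}

Let $R={\rm dist}(x_0,Y)\in(0,|x_0|]$. Call $t$ \emph{good} if $u\ge3\tau/4$ on the circle $|x-x_0|=t$. For $\rho\le R/4$, apply Lemma~\ref{cartan} to $(1+\eta)\tau-u$ on $D(x_0,4\rho)$. If $\eta$ is small, half of the radii in $[\rho,2\rho]$ are good, and their circles lie in $Z$. Consequently $d(x_0)\ge R/4$, and for analytic $f$,
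\begin{equation}\label{sup}
\rho^2\sup_{D(x_0,\rho)}|f|^2\lesssim\int_{Z\cap D(x_0,4\rho)}|f|^2\qquad(\rho\le R/8).
\end{equation}

Let $c=c_0/50$. By averaging and the Cauchy--Schwarz inequality, there is a good $t\in[cR,2cR]$ whose circle $\Sigma$ satisfies $\int_\Sigma(q_0+q_1)\,ds\lesssim\mathcal E$. Join $x_0$ to $\Sigma$ by the radius $I$ pointing away from $w$ (any radius if $x_0=w$), and put $t_*=|x_0-w|$. We show that $\int_I(q_0+q_1)\,ds\lesssim\mathcal E$.

The integral of $q_1$ vanishes unless $t_*\le2\ell$. In that case, with $\rho=\min(t,2\ell)$, it is $\lesssim\rho(\rho+t_*)^{-\theta}\sup_{D(x_0,\rho)}|h'|$. This is $\lesssim\mathcal E$ by \eqref{sup}, because $|x-w|\le4\rho+t_*\le10\ell$ on $D(x_0,4\rho)$.

If $t\le t_*$, then \eqref{sup} gives $(\int_Iq_0\,ds)^2\lesssim\int_Zq_0^2$. If $t>t_*$, then $d(w)\ge R/5$, so $D(x_0,4t)\subseteq D(w,c_0d(w))$. Cut $I$ at the distances $t_i=2^{-i}t$ from $x_0$, $i\ge0$, stopping at the first $t_i\le t_*+\ell$. Put $s_i=t_i+t_*+\ell$. The piece with outer end $t_i$ contributes, by \eqref{sup},
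\[
\lesssim s_i^{-1-\theta}\Big(\int_{Z\cap D(x_0,4t_i)}|h|^2\Big)^{1/2}\lesssim(\ell/s_i)^{\theta/2}\Big(\int_Ze_1\Big)^{1/2},
\]
and $\sum_i(\ell/s_i)^{\theta/2}\lesssim1$. We have thus proved that $H_0:=\max_\Sigma H\le H(x_0)+C\mathcal E$.

Suppose now that $\min_YH=H_0+b$ with $b>0$. Let $\psi$ equal $1$ on $(-\infty,H_0]$, equal $0$ on $[H_0+b/2,\infty)$, and be affine in between. Let $\xi$ be a logarithmic cutoff, equal to $1$ for $1/2\le|x/x_0|\le2$ and to $0$ for $|x/x_0|\notin[1/C_1,C_1]$. Its energy $\int|\nabla\xi|^2$ tends to $0$ as $C_1\to\infty$. Put $\zeta=\xi\,\psi(H)$ and $v=(u/\tau-1/2)^+$. Then $v\le1$ off $Y$, $\zeta v=0$ near $Y$, and $\zeta v\ge1/4$ on $\Sigma$. The set $Y\cap D(x_0,2R)$ contains a continuum of diameter $\ge R/5$. By (F2) and (F1),
\[
1\lesssim\int v^2|\nabla\zeta|^2\lesssim\int|\nabla\xi|^2+b^{-2}\int_Z|\nabla H|^2.
\]
For $C_1$ large, this gives $b\lesssim\mathcal E$, and \eqref{link} follows.
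\smallskip

{\sl Step 3: the chain.} Start from $x_0=w$, and let $x_{\nu+1}$ minimize $H$ on $Y(x_\nu)$, stopping if $0$ is reached. At each step $u$ does not decrease, and either $u$ is multiplied by at least $1+\eta$, or the modulus is at least halved. Hence $x_\nu\to0$, and $H(0)\lesssim\sum_\nu\mathcal E(x_\nu)$. Moreover, for given integers $i\ge0$ and $j$, at most one $\nu$ satisfies
\[
(1+\eta)^i\le u(x_\nu)/u(w)<(1+\eta)^{i+1},\qquad2^j\le|x_\nu/w|<2^{j+1}.
\]
In particular, the sets $Z(x_\nu)$ have bounded overlap. Fix $0<\eps<\min(\alpha,\theta)$. The Cauchy--Schwarz inequality, with the weights $(1+\eta)^{-i\eps}2^{-|j|\eps}$, gives
\begin{equation}\label{pointwise}
|T_\theta g(w)|^2\lesssim|w|^{2\theta-2}\int_{\{u\ge u(w)/2\}}(e_1+e_2)\Big(\frac{u(x)}{u(w)}\Big)^\eps\Big(\frac{|x|}{|w|}+\frac{|w|}{|x|}\Big)^\eps dA(x).
\end{equation}

{\sl Step 4: integration.} For $w\in X_j$, choose
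\[
\ell=\frac{c_0}{10}\,d(w)\min\Big(1,\frac{u(w)}{M_j\delta(w)}\Big)^{1/2}.
\]
Multiply \eqref{pointwise} by $u(w)^\beta$ and integrate first in $w$.

For $e_2$, we use $u(w)^{\beta-\eps}u(x)^\eps\lesssim u(x)^\beta$ and $|x-w|+d(w)\approx|x-w|+d(x)$. Separating $|w|<|x|/2$, $|w|>2|x|$ and the remaining annulus, we find
\[
\int_\D\frac{|w|^{2\theta-2}}{(|x-w|+d(x))^{2+2\theta}}\Big(\frac{|x|}{|w|}+\frac{|w|}{|x|}\Big)^\eps dA(w)\lesssim|x|^{-2}\delta(x)^{-2\theta}.
\]
So $e_2$ contributes $\lesssim\int|g|^2u^\beta\delta^{-2\theta}$.

For $e_1$ and $w\in X_j$, only $x\in X_j^+$ occurs, with $|w|\approx|x|$ and $\delta(w)\approx\delta(x)$. Fix $x$, and group the $w$ according to $2^{-i}<u(w)/u(x)\le2^{1-i}$, $i\ge0$. In each group, $\ell$ is constant up to bounded factors, so $\ell^{-2}k(|x-w|/\ell)$ has integral $\lesssim1$. With all functions evaluated at $x$, we have there
\[
\ell^{-2\theta}\lesssim(|x|\delta)^{-2\theta}\Big[1+\Big(\frac{2^iM_j\delta}u\Big)^\theta\Big],\qquad\ell^{2-2\theta}\lesssim(|x|\delta)^{2-2\theta}\Big(\frac u{M_j\delta}\Big)^{1-\theta}.
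\]
The remaining factor is $\approx|x|^{2\theta-2}2^{-i(\beta-\eps)}u^\beta$. Since $\beta-\eps>\theta$, the sum over $i$ converges and gives the stated terms.
\end{proof}

\subsection{Propagation from the counting function}\label{setup}

Let $\phi$ be regular, $\beta\ge1$ and $u=N_\beta^{1/\beta}$. Fix a level $s>0$ and put
\[
\Theta=\Theta_s=\frac{N_\beta}{s^2\delta^\beta}.
\]
Let $(z_j)_{j\ge1}$ be a maximal subset of $\{1/22\le|w|<1\}$ with mutual pseudo-hyperbolic distances $\ge r/2$, and $\Delta_j=\Delta(z_j,6r)$. Put also $z_0=0$, $\Delta_0=D(0,1/5)$, and $\delta_j=\delta(z_j)$. The $\Delta_j$ have bounded overlap. Take a Borel partition $(X_j)_{j\ge0}$ of $\D\setminus\{0\}$ with $X_0=\{0<|w|<1/22\}$ and $X_j\subseteq\Delta(z_j,r/2)$. Then $X_0^+\subseteq D(0,1/20)$ and $X_j^+\subseteq\Delta(z_j,r)$. Define
\[
M_0=1+\sup_{0<|w|\le1/10}\frac{\log^+\Theta}L,\qquad M_j=\max_{\overline{\Delta(z_j,4r)}}\log^+\Theta\quad(j\ge1),
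\]
and $V(w)=\max_{j\ge0}M_jP(z_j,w)$. The $M_j$ are finite, and all but finitely many vanish.

The splitting into good and bad points in the next proof goes back to Luecking \cite{Lu}.

\begin{proposition}\label{obs}
For $\gamma\ge0$ and $0<\eta<1$, there are $\Lambda\ge3$ and $C$, depending only on $\beta,\gamma,\eta$, such that for all $F\in\Be_\gamma$,
\[
\int_{\{V\ge\Lambda\}}|F|^2\delta^\gamma\le\eta\|F\|_\gamma^2+C\int_\D|F|^2\delta^\gamma\,|w|\,\Theta.
\]
\end{proposition}

\begin{proof}
Put $\Phi=|F|^2\delta^{\gamma+2}$. Call $w$ good if $\Phi(w)>\eta\int\Phi\,P(w,\cdot)^2d\lambda$. The integral of $\Phi\,d\lambda$ over the other points is at most $\eta\|F\|_\gamma^2$. We show that, for $\Lambda$ large, every good $w$ with $M_jP(z_j,w)\ge\Lambda$ satisfies
\begin{equation}\label{good}
\Phi(w)\lesssim e^{-M_j/4}\int_{\Delta_j}\Phi(x)\,|x|\,\Theta(x)\,d\lambda(x).
\end{equation}
These $w$ form a set of $\lambda$-measure at most $M_j$. So the proposition follows by integrating \eqref{good} and summing over $j$.

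Since $M_j\ge3$, there are $\rho\le1/40$ and a disk $D'=D(x_0,2\rho)\subseteq D(0,1/4)$ such that
\[
\phi_{z_j}(D')\subseteq\Delta_j\cap\{|x|\ge\rho\},\qquad\Theta(\phi_{z_j}(x_0))\ge\rho^{-M_j/6}.
\]
For $j\ge1$, take $\rho=r$ and a point realizing $M_j$. For $j=0$, take $|x_0|\le1/10$ with $\Theta(x_0)\ge|x_0|^{-M_0/2}$, and $\rho=|x_0|/4$.

Put $F_1=(F\circ\phi_{z_j})(\phi_{z_j}')^{1+\gamma/2}$, so that $\Phi_1:=\Phi\circ\phi_{z_j}=|F_1|^2\delta^{\gamma+2}$. Let $w_1=\phi_{z_j}^{-1}(w)$; then $\delta(w_1)\ge\Lambda/M_j$. Set
\[
f(x)=\frac{F_1(x)}{F_1(w_1)}\,\frac{\delta(w_1)^2}{(1-\bar w_1x)^2},\qquad\text{so that}\quad f(w_1)=1.
\]
Since $w$ is good, the sub-mean value property of $|f|^2$ gives $\Phi_1(x)P(w_1,x)^2\lesssim\Phi(w)/\eta$. Equivalently, $|f(x)|^2\lesssim\eta^{-1}(\delta(w_1)/\delta(x))^{\gamma+4}$. Thus $|f|^2\le C/\eta$ on $D(0,(1+|w_1|)/2)$.

Apply Lemma~\ref{cartan} in this disk to $\log\big(C/(\eta|f|^2)\big)$. For some $K=K(\gamma,\eta)$, we get $|f|^2\ge\rho^{KM_j/\Lambda}$, hence $\Phi_1\gtrsim\rho^{KM_j/\Lambda}\Phi(w)$, on half of the circles $|x-x_0|=t$, $\rho\le t\le2\rho$. On $D'$, the function $\Theta\circ\phi_{z_j}$ is comparable to a subharmonic function, so its mean on each circle is $\gtrsim\rho^{-M_j/6}$. The integral in \eqref{good} is therefore
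\[
\gtrsim\rho^{\,3+KM_j/\Lambda-M_j/6}\,\Phi(w).
\]
If $\Lambda\ge12(K+3)$, this is at least $40^{M_j/12}\Phi(w)\ge e^{M_j/4}\Phi(w)$.
\end{proof}

\subsection{Construction of a multiplier}

Let $E$ be a non-empty finite union of closed hyperbolic disks of radius $\ge1$, and
\[
\kappa(w)=\int_E\frac{\delta(a)}{|1-\bar aw|^4}\,dA(a).
\]
Then $\kappa\lesssim1/\delta$ on $\D$ and $\kappa\gtrsim1/\delta$ on $E$. The function $\log\kappa$ is smooth and subharmonic near $\overline\D$. Differentiation under the integral gives $|\nabla\log\kappa|\lesssim1/\delta$ and $\Delta\log\kappa\lesssim1/\delta^2$.

We replace a Riesz measure by point masses, a classical device (see \cite{Se}, \cite{LM}). Here the masses must stay away from $E$.

\begin{proposition}\label{mult}
There is an absolute constant $R_0$ such that, for every such $E$ and $0<\theta\le1$, some $y\in H^\infty$ satisfies, with absolute constants:

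{\rm a)} $|y|^2\gtrsim\delta^{-\theta}$ on $E$;

{\rm b)} $|y|^2\lesssim\kappa^\theta$ at the points at hyperbolic distance $\ge R_0$ from $E$.
\end{proposition}

\begin{proof}
Let $d_0$ bound the hyperbolic diameters of the boxes. Let $O$ be the interior of the union of the closed boxes at distance $\le d_0+2$ from $E$, and $R_0=2d_0+4$. Let $U$ be the Poisson modification of $U_0=\theta\log\kappa$ in $O$. Then $U$ is subharmonic, $U\ge U_0$, and
\[
U=U_1-\int G(a,\cdot)\,d\sigma(a),
\]
with $U_1$ bounded and harmonic, $\sigma$ finite and positive, and $\sigma(O)=0$. The restriction $\sigma_Q$ of $\sigma$ to a box $Q$ is the sum of a measure of mass $\lesssim1$ and of measures carried by the sides of $Q$.

For $Q$ of generation $n$, put $\|\psi\|_Q=\sup_{\overline Q}|\psi|+2^{-n}{\rm Lip}(\psi|_{\overline Q})$. Along each side, place a unit mass each time the distribution function of the measure on that side passes a positive integer. The two distribution functions differ by at most $1$. So we obtain a finite sum $\nu_Q$ of unit masses in $\overline Q$ with
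\begin{equation}\label{disc}
\Big|\int\psi\,d(\nu_Q-\sigma_Q)\Big|\lesssim\|\psi\|_Q.
\end{equation}
In particular $e_Q:=\int\delta\,d(\nu_Q-\sigma_Q)={\rm O}(2^{-n})$. Adding a bounded number of masses makes $e_Q\ge0$. Removing a bounded number, or all if there are fewer, makes $e_Q\le0$. Neither operation affects \eqref{disc}. We can therefore arrange that, in each generation, the partial sums of the $e_Q$ in angular order are ${\rm O}(2^{-n})$. If $\sigma_Q=0$, we keep $\nu_Q=0$. Then $\nu=\sum\nu_Q$ satisfies $\int\delta\,d\nu<\infty$, so there is $y\in H^\infty$ with
\[
\log|y|^2=U_1-\int G(a,\cdot)\,d\nu(a).
\]

Let $G^*=\min(G,\log4)$. We claim that
\begin{equation}\label{error}
\Big|\int G^*(a,w)\,d(\nu-\sigma)(a)\Big|\lesssim1\qquad(w\in\D).
\end{equation}
With $p(a)=\delta(w)/|1-\bar aw|^2$, write on $\overline Q$
\[
G^*=(G^*-P)+\delta\cdot(p-p(a_Q))+\delta\cdot p(a_Q).
\]
The first two terms have norms $\|\cdot\|_Q$ at most constant multiples of $P(a_Q,w)^2$ and of $4^{-n}\delta(w)|1-\bar a_Qw|^{-3}$. By \eqref{disc}, their total contribution is
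\[
\lesssim\int P(a,w)^2d\lambda(a)+\int_\D\frac{\delta(w)}{|1-\bar aw|^3}\,dA(a)\lesssim1.
\]
The last term contributes $\sum_Qe_Qp(a_Q)$. On a circle centered at $0$, the variation of $p$ is at most twice its maximum. Abel summation in each generation thus gives the bound $C\sum_n2^{-n}\delta(w)(2^{-n}+\delta(w))^{-2}\lesssim1$. This proves \eqref{error}.

If $w\in E$, the supports of $\sigma$ and $\nu$ are at distance $\ge2$ from $w$, so $G=G^*$ on them. Hence $\log|y(w)|^2\ge U(w)-C\ge U_0(w)-C$, which gives a).

For any $w$, $G^*(a,w)$ is the mean of $G(a,\phi_w(\xi/2))$ over $\xi\in\T$. Since $G\ge G^*$, \eqref{error} gives
\[
\log|y(w)|^2\le\int_\T U(\phi_w(\xi/2))\,dm(\xi)+C.
\]
If $w$ is at distance $\ge R_0$ from $E$, this circle misses $O$, and $U=U_0\le U_0(w)+C$ on it. This gives b).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We may assume that $\phi$ is regular and that we are in case (I) or (II). Fix $s>0$ and keep the notation of Section~\ref{setup}. We shall find $y\in H^\infty$, $y\not\equiv0$, such that, for every polynomial $g$ and $F=yg$,
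\begin{align}
\|F\|_\alpha^2&\le C\Big(\|T_\theta g\|_\beta^2+s^{-2}\int|F|^2u^\alpha\Big),\label{A}\\
\int|T_\theta g|^2u^\beta&\le C\Big(s^2\|T_\theta g\|_\beta^2+\int|F|^2u^\alpha\Big).\label{B}
\end{align}

This suffices. Indeed, if $b_n(\beta)^2>2Cs^2$, there is an $n$-dimensional space of polynomials $g$ on which $\int|T_\theta g|^2u^\beta\ge2Cs^2\|T_\theta g\|_\beta^2$. On it, \eqref{B} gives $s^2\|T_\theta g\|_\beta^2\le\int|F|^2u^\alpha$. Then \eqref{A} and \eqref{u} give $s^2\|F\|_\alpha^2\le2C\int|F|^2N_\alpha$. As $g\mapsto F$ is injective, $b_n(\alpha)^2\ge s^2/2C$. Therefore $b_n(\beta)\le2C\,b_n(\alpha)$, and \eqref{ab} yields the theorem.
\smallskip

{\sl Choice of $y$.} Let $\eta$ be a small constant, fixed below, and let $\Lambda$ be given by Proposition~\ref{obs} with $\gamma=\alpha$. Put
\[
\Lambda'=e^{3R_0+4}\Lambda,\qquad J=\{j\ge0\,;\ M_j\ge2\Lambda'\},\qquad E_j=\{M_jP(z_j,\cdot)\ge\Lambda'\}.
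\]
For $j\in J$, the hyperbolic disk $E_j$ contains $\Delta(z_j,1/2)$. Let $E'=\bigcup_{j\in J}E_j$, and take $y$ from Proposition~\ref{mult} with $E=E'\cup\overline{D(0,1/2)}$.

We first check that
\begin{equation}\label{ylow}
|y|^2\gtrsim(M_j/\Lambda'\delta_j)^\theta\quad\text{on }\Delta_j,\qquad j\in J\cup\{0\}.
\end{equation}
For $j\in J$, the function $|y|^2(|1-\bar z_jw|^2/\delta_j)^\theta$ is the modulus of a zero-free analytic function on $E_j$, and it is $\gtrsim(M_j/\Lambda')^\theta$ on $\partial E_j$. The minimum principle gives \eqref{ylow}. If $0\notin J$, the case $j=0$ follows directly from Proposition~\ref{mult}~a).

Next, with a constant independent of $\Lambda$,
\begin{equation}\label{yup}
|y|^2\lesssim\kappa^\theta\quad\text{on }\{V<\Lambda\}.
\end{equation}
Indeed, a point $w$ with $V(w)<\Lambda$ is at hyperbolic distance $>3R_0+4$ from $E'$. If its distance to $0$ is $\ge R_0+2$, Proposition~\ref{mult}~b) applies to it. Otherwise b) applies on the hyperbolic circle of center $0$ and radius $R_0+2$. Then $|y(w)|\lesssim1$ by the maximum principle, while $\kappa\gtrsim1$ everywhere.
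\smallskip

{\sl Proof of \eqref{A}.} In case (I), \eqref{norms} gives $\int|g|^2\kappa^\theta\delta^\alpha\lesssim\|g\|_{\beta-2\theta}^2\approx\|T_\theta g\|_\beta^2$. In case (II), we use $\|g\circ\phi_a\|_0^2\lesssim|g(a)|^2+\int|g'|^2P(a,\cdot)^2$ and Proposition~\ref{mult}~a):
\[
\int|g|^2\kappa=\int_E\frac{\|g\circ\phi_a\|_0^2}{\delta(a)}\,dA(a)\lesssim\int_E\frac{|g|^2}\delta+\int_\D|g'|^2\delta^2\kappa\lesssim\int_{E'}|F|^2+\|g\|_{H^2}^2.
\]
In both cases, \eqref{yup} yields
\[
\|F\|_\alpha^2\le C_2\Big(\|T_\theta g\|_\beta^2+\int_{\{V\ge\Lambda\}}|F|^2\delta^\alpha\Big),
\]
where $C_2\ge1$ does not depend on $\eta$ or $\Lambda$. We now fix $\eta=1/(2C_2)$. Since $|w|L\le\delta$, we have $|w|u^\theta\le\delta^\theta$, that is, $\delta^\alpha|w|\Theta\le s^{-2}u^\alpha$. So Proposition~\ref{obs} gives \eqref{A}.
\smallskip

{\sl Proof of \eqref{B}.} Constants may now depend on $\Lambda'$. On the union $X$ of the $X_j$ with $j\notin J\cup\{0\}$, we have $u^\beta\lesssim s^2\delta^\beta$. So $X$ contributes $\lesssim s^2\|T_\theta g\|_\beta^2$ to the left side of \eqref{B}. For $j\in J\cup\{0\}$, we claim that
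\begin{equation}\label{local}
\Big(\frac{M_j}{\delta_j}\Big)^{\theta-1}\int_{X_j^+}|h'|^2u^{\alpha+1}\lesssim\Big(\frac{M_j}{\delta_j}\Big)^\theta\int_{\Delta_j}|g|^2u^\alpha+s^2\int_{\Delta_j}|h'|^2\delta^{\beta+2-2\theta}.
\end{equation}
For $j\ge1$, use Proposition~\ref{bern}~a) with $M=M_j$, noting that $e^{-M_j}u^{\alpha+1}\lesssim s^2\delta_j^{\beta+1-\theta}$ on $\Delta(z_j,4r)$. For $j=0$, use b) with $M=4M_0$. For $\rho\le1/10$ we have
\[
S(\rho)^{\alpha+1}\le s^2\rho^{1-M_0}L(\rho)^{1-\theta}\le s^2\rho^{-M_0}\le s^2(5\rho)^{-M},
\]
so that $\eps_M\le s^2$. This proves \eqref{local}.

By \eqref{ylow}, \eqref{norms} and bounded overlap, the sum over $j\in J\cup\{0\}$ of the right sides of \eqref{local} is dominated by the right side of \eqref{B}. In case (II), this ends the proof.

In case (I), apply Proposition~\ref{frac} to the $X_j$, $j\in J\cup\{0\}$. It only remains to bound $\int_\D|g|^2u^\beta\delta^{-2\theta}$. The part over $X$ is $\lesssim s^2\|g\|_{\beta-2\theta}^2$. For $j\in J\cup\{0\}$, the part over $X_j$ is $\lesssim\delta_j^{-\theta}\int_{\Delta_j}|g|^2u^\alpha$. This follows from $u\lesssim\delta$ if $j\ge1$, and from Lemma~\ref{origin} if $j=0$. We conclude by \eqref{norms} and \eqref{ylow}. \qed

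\section{Distribution of approximation numbers on Hardy and Bergman spaces}\label{gain}

For $\xi\in\T$, let $\Gamma(\xi)$ be the union of $D(0,1/2)$ and of the boxes meeting the radius $[0,\xi)$, with $0$ removed. For $\beta\ge1$ and $s>0$, put
\[
m_s(\xi)=\sup_{w\in\Gamma(\xi)}\frac1{L(w)}\log^+\frac{N_\beta(w)}{s^2\delta(w)^\beta},\qquad\mathcal A_\beta(s)=\int_\T m_s\,dm,
\]
and let $\mathcal N_\beta(s)$ be the number of $n$ with $a_n^{\Di_\beta}(C_\phi)>s$.

\begin{theorem}\label{count}
For $\beta\ge1$, there is $C=C(\beta)$ such that, for every symbol with $\phi(0)=0$ and every $s>0$,
\[
\mathcal N_\beta(Cs)\le C\,(1+\mathcal A_\beta(s)),\qquad\mathcal A_\beta(Cs)\le C\,(1+\mathcal N_\beta(s)).
\]
\end{theorem}

\begin{proof}
By \eqref{ab}, we may count the $b_n(\beta)$ instead.
\smallskip

{\sl Upper bound.} As in \cite{LQR}, we restrict to the multiples of a Blaschke product. Assume $\mathcal A_\beta(s)<\infty$. For a box $Q$ of generation $n\ge2$, put $\mu_Q=\sup_Q\log^+\Theta_s$ and $\mu_Q^*=2^n\mu_Q$. Then $\mu_Q^*\lesssim m_s$ on the radial projection $I_Q$ of $Q$ on $\T$.

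Going through the generations in increasing order, select $Q$ if $\mu_Q\ge1$ and $\mu_Q^*>2\mu_{Q'}^*$ for every previously selected $Q'$ with $I_{Q'}\supset I_Q$. Summing over the selected boxes,
\[
\sum\mu_Q=\int_\T\sum\mu_Q^*{\bf 1}_{I_Q}\,dm\lesssim\mathcal A_\beta(s).
\]
Let $B$ be the Blaschke product with $\lceil\mathcal A_\beta(s)\rceil$ zeros at $0$ and $\lceil C\mu_Q\rceil$ zeros at each selected $a_Q$. Its degree is $\lesssim1+\mathcal A_\beta(s)$, and $|B|^2\Theta_s\le1$ on $D(0,1/2)$. If $w\in Q$ and $\mu_Q\ge1$, there is a selected $Q'$ with $I_{Q'}\supseteq I_Q$ and $\mu_Q^*\le2\mu_{Q'}^*$. Then $\mu_{Q'}P(a_{Q'},w)\gtrsim\mu_Q$. Since $G\ge P$, we get $|B|^2\Theta_s\le e$ on all of $\D$, if $C$ is large.

Fix an integer $k\ge(\beta+1)/2$ and set $\|\sum c_nw^n\|_*^2=\sum(n+1)^{2k-\beta-1}|c_n|^2$. The weights are non-decreasing, so this is a positive combination of squared $H^2$-norms of backward shifts. These commute with the Toeplitz operator $T_{\bar B}$. Hence dividing a multiple of $B$ by $B$ does not increase $\|\cdot\|_*$.

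For $F\in\Be_\beta$, let $f$ be the $k$th primitive of $F$ vanishing to order $k$ at $0$, so that $\|f\|_*\approx\|F\|_\beta$. Suppose that $B^{k+1}$ divides $f$; this defines a subspace of codimension $\le(k+1)\deg B$. The $k$th derivative of $(B-B(w))^{k+1}f/B^{k+1}$ vanishes at $w$. Expanding the power, we get $|F|\lesssim|B|\sum_{i=1}^{k+1}|(f/B^i)^{(k)}|$. Therefore
\[
\int|F|^2N_\beta\lesssim s^2\sum_i\|f/B^i\|_*^2\lesssim s^2\|F\|_\beta^2,
\]
which proves the first inequality.
\smallskip

{\sl Lower bound.} By monotone convergence, we may assume $\phi$ regular. Let $\Omega$ be a relatively compact union of hyperbolic disks of radius $1$. Define $0\le T\le1$ on $\Be_\beta$ by $\langle TF,F\rangle=\int_\Omega|F|^2\delta^\beta$. Then ${\rm tr}\,T=(\beta+1)\lambda(\Omega)$, and
\[
{\rm tr}\,T^2=(\beta+1)^2\iint_{\Omega\times\Omega}P^{\beta+2}\,d\lambda\,d\lambda\ge c\,{\rm tr}\,T,
\]
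with $c=c(\beta)\in(0,1)$. So $T$ has at least $\frac c2\,{\rm tr}\,T$ eigenvalues $>c/2$.

Take $\Lambda$ from Proposition~\ref{obs} with $\gamma=\beta$ and $\eta=c/4$. Let $\Omega$ be the $1$-neighborhood of $\{V\ge e\Lambda\}$, so that $\Omega\subseteq\{V\ge\Lambda\}$. On the span of the corresponding eigenvectors, that proposition gives $s^2\|F\|_\beta^2\lesssim\int|F|^2N_\beta$. Hence
\begin{equation}\label{area}
\lambda\{V\ge e\Lambda\}\lesssim\mathcal N_\beta(s/C).
\end{equation}

Let $C'$ be large, and suppose that $\mu:=m_{C's}(\xi)\ge C'$. Choose $w\in\Gamma(\xi)$ with $\log\Theta_s(w)\ge2\log C'+\mu L(w)/2$, and $j$ with $w\in X_j$. Then $M_j\gtrsim\mu\delta_j$, $M_j\ge\log C'$, and $|\xi-z_j|\lesssim\delta_j$. So $V(\rho\xi)\gtrsim M_j(1-\rho)/\delta_j$ for $1-\rho\le\delta_j$. Consequently $V(\rho\xi)\ge e\Lambda$ for $t\le1-\rho\le2t$, where $t$ is a suitable constant times $\delta_j/M_j$; here $t\le\delta_j/4$ if $C'$ is large. This interval has measure $\gtrsim1/t\gtrsim\mu$ for $\rho\,d\rho/(1-\rho^2)^2$. Integrating in $\xi$ gives $\mathcal A_\beta(C's)\lesssim1+\lambda\{V\ge e\Lambda\}$, and \eqref{area} concludes.
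\end{proof}

We obtain a termwise form of the Schatten class inclusions of \cite[Theorem~4.6]{LLQR}.

\begin{corollary}
Let $1\le\alpha<\beta$. There is an integer $K=K(\alpha,\beta)$ such that, for every symbol with $\phi(0)=0$ and every $n\ge1$,
\[
a_{Kn}^{\Di_\beta}(C_\phi)\lesssim\big[a_n^{\Di_\alpha}(C_\phi)\big]^{\beta/\alpha}.
\]
If $\phi$ is finitely valent, then also $\big[a_{Kn}^{\Di_\alpha}(C_\phi)\big]^{\beta/\alpha}\lesssim a_n^{\Di_\beta}(C_\phi)$, with a constant depending on the valence.
\end{corollary}

\begin{proof}
With $q=\beta/\alpha$, we have $N_\beta\le N_\alpha^q$, so $\mathcal A_\beta(s^q)\le q\,\mathcal A_\alpha(s)$. Theorem~\ref{count} gives $\mathcal N_\beta(Cs^q)\lesssim1+\mathcal N_\alpha(s)$. Take $s=a_n^{\Di_\alpha}(C_\phi)$. If $\phi$ is finitely valent, then $N_\alpha^q\lesssim N_\beta$ by H\"older's inequality, and we exchange the two spaces.
\end{proof}

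So the exponent $\beta/\alpha$ is optimal. The symbols $cz$ show that $K$ cannot be $1$.

\section{An example}\label{example}

The following result shows that, for each $\beta\in(0,1)$, inequality \eqref{termwise} fails for some $\alpha\in[0,\beta)$. The reason is that $N_\beta\,dA$ can then imitate point masses.

\begin{theorem}
If $0\le\alpha<\beta<(1+\alpha)/2$, then $a_n^{\Di_\beta}(C_\phi)/a_n^{\Di_\alpha}(C_\phi)$ is unbounded as $n$ varies and $\phi$ ranges over the polynomial symbols with $\phi(0)=0$ and $\|\phi\|_\infty\le1/4$.
\end{theorem}

\begin{proof}
Since $0<1-\alpha<2(1-\beta)$, we can fix an integer $N$ and a number $\mu$ with
\[
\frac{2N+1}{1-\beta}<\mu<\frac{4N}{1-\alpha}.
\]
Let $p_n$ be the Taylor polynomial of degree $2N-1$ of $x^{-1/n}$ at $1$, and $\psi_0(z)=zp_n(z^n)$. On $\D$, both $p_n-1$ and $p_n'$ are ${\rm O}(1/n)$. So $\psi_0^n$ and $\psi_0'$ are bounded uniformly in $n$, and $\psi_0(z)\to z$ uniformly as $n\to\infty$. Thus, for large $n$,
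\begin{equation}\label{psi}
\int_\D|\psi_0^n-1|^2|\psi_0'|^2L^\gamma\approx1\qquad(\gamma=\alpha,\beta).
\end{equation}
Fix such an $n$. The map $\psi_0$ fixes the $n$th roots of unity, and $|\psi_0^n-1|\le C_n|1-z^n|^{2N}$. For a large integer $J$, put $K=\lfloor J^\mu\rfloor$ and
\[
e_J(z)=J^{-N}z^K\Big(\frac{1+z^n}2\Big)^J,\qquad\psi=\psi_0+e_J,\qquad\phi=\psi/8.
\]

{\sl Upper estimate on $\Di_\alpha$.} Since $|(1+x)/2|\le e^{-|1-x|^2/8}$ on $\D$, we have
\[
|e_J'|\le C_nJ^{-N}K|z|^{K-1}e^{-J|1-z^n|^2/8},\qquad|\psi^n-1|\le C_n\big(|1-z^n|^{2N}+J^{-N}\big).
\]
Hence $\int|\psi^n-1|^2|e_J'|^2L^\alpha\le C_nJ^{-4N}K^{1-\alpha}\to0$ as $J\to\infty$. By \eqref{psi}, $\int|\psi^n-1|^2|\psi'|^2L^\alpha\lesssim1$ for large $J$.

The functions $F=(w^n-8^{-n})q$ form a subspace of codimension $n$ of $\Be_\alpha$. For them, integration over $|w|>1-1/n$ gives $\sup_{|w|\le1/4}|q|^2\lesssim n^{\alpha+1}\|F\|_\alpha^2$. As $\int|F|^2N_\gamma=\int|F\circ\phi|^2|\phi'|^2L^\gamma$, we obtain, for large $J$,
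\[
b_{n+1}(\alpha)^2\lesssim8^{-2n}n^{\alpha+1}.
\]

{\sl Lower estimate on $\Di_\beta$.} Let $\zeta^n=1$, and consider the set where $1/K\le1-|z|\le2/K$ and $|\arg(z\bar\zeta)|\le1/J$. Since $\mu>2N+1$, we have $|\psi'|\ge c_nJ^{-N}K$ there, for large $J$. So this set has mass at least $c_nJ^{-2N-1}K^{1-\beta}\to\infty$ for $|\psi'|^2L^\beta dA$, and $\phi\to\zeta/8$ uniformly on it.

Let $F_J$ minimize $\int|F|^2N_\beta$ among the polynomials of degree $\le n$ with $\|F\|_\beta=1$. Along any subsequence where the minima stay bounded and $F_J\to F$, the limit must vanish at the $n$ points $\zeta/8$. Thus $F=c\,(w^n-8^{-n})$ with $|c|^2\approx n^{\beta+1}$. Fatou's lemma and \eqref{psi} now give
\[
\liminf_{J\to\infty}b_{n+1}(\beta)^2\gtrsim8^{-2n}n^{\beta+1}.
\]
By \eqref{ab}, the ratio of the $(n+2)$th approximation numbers is $\gtrsim n^{(\beta-\alpha)/2}$ for large $J$, with a constant independent of $n$.
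\end{proof}

\noindent{\bf Remark.} Two questions are left open. We do not know whether \eqref{termwise} holds for the pairs with $(1+\alpha)/2\le\beta<1$. Nor do we know whether, for the three classical spaces and $\phi(0)=0$, the constant can be taken equal to $1$.

\end{document}
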